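\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mY}{\mathfrak{Y}}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Markov property of\\
determinantal processes with extended\\ sine, Airy, and Bessel kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

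\begin{abstract}
Katori and Tanemura showed that the stationary determinantal processes with
the extended sine, Airy, and Bessel kernels are Markovian, and that their
transition laws are infinite-particle limits of the Dyson model and of the
noncolliding squared Bessel process. We prove their three theorems by a single
short argument, in which the state of a finite system is recorded by its
Stieltjes transform. The law of the future depends continuously on this
function. A limit of Stieltjes transforms is determined by the limiting
configuration up to an affine term, and one integration by parts in the
Gaussian or Laguerre ensemble shows that this term is zero. No estimates on
Hermite functions or on particle counts that are uniform in the number of
particles are needed.

\medskip
\noindent{\bf Keywords} \, Determinantal processes $\cdot$ Infinite particle
systems $\cdot$ Markov property $\cdot$ Stieltjes transform $\cdot$ Loop equation

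\medskip
\noindent{\bf Mathematics Subject Classification (2020)} \,
60B20, 60G55, 60J25, 82C22
\end{abstract}

\section{Introduction}

We write $\mM$ for the Polish space of locally finite configurations
$\xi=\sum_j\delta_{x_j}$ on $\R$ with the vague topology, and $\mM^+$ for the
subspace of configurations on $[0,\infty)$. An $\mM$-valued process $\Xi(t)$ is
called \emph{determinantal} with kernel $\K$ when its space-time correlation
functions are $\det[\K(t_j,x_j;t_k,x_k)]$. Its joint Laplace functionals are then
given by the Fredholm series of $\K$. Random matrix theory provides three basic
examples, with the \emph{extended sine, Airy, and Bessel kernels}. For $s\le t$
these are
\begin{equation}\label{kernels}
\begin{aligned}
\bK_{\sin}(s,x;t,y)&=\int_0^1 e^{\pi^2u^2(t-s)/2}\cos\{\pi u(y-x)\}\,du,\\
\bK_{\Ai}(s,x;t,y)&=\int_0^\infty e^{-u(t-s)/2}\Ai(u+x)\Ai(u+y)\,du,\\
\bK_{J_\nu}(s,x;t,y)&=\int_0^1 e^{2u(t-s)}J_\nu(2\sqrt{ux})J_\nu(2\sqrt{uy})\,du,
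\end{aligned}
\end{equation}
with $\nu>-1$ and $x,y>0$ in the last line. For $s>t$ the integrals are replaced
by $-\int_1^\infty$, $-\int_{-\infty}^0$ and $-\int_1^\infty$, respectively.
Each kernel is symmetric in $x,y$ and depends on time only through $t-s$, so the
three processes are stationary and reversible.

The first two processes are scaling limits of the Dyson model \cite{Dys62}
\begin{equation}\label{dyson}
dX_j=dB_j+\sum_{k\ne j}\frac{dt}{X_j-X_k},\qquad 1\le j\le N.
\end{equation}
The third is a scaling limit of the noncolliding squared Bessel process
\begin{equation}\label{besq}
dX_j=2\sqrt{X_j}\,dB_j+2(\nu+1)\,dt+\sum_{k\ne j}\frac{4X_j\,dt}{X_j-X_k},
\qquad 1\le j\le N,
\end{equation}
which is reflected at the origin if $\nu<0$. The finite systems are Markovian,
but their transition laws are not vaguely continuous in the starting point. For
instance, $n$ particles placed at distance $n$ leave no trace in the vague limit,
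and yet they exert a drift of order one. So the Markov property does not pass
automatically to the limit.

Katori and Tanemura \cite{KT} overcame this by strengthening the topology. They
import from \cite{KT09,KT10,KT11} three continuity theorems, valid on classes of
regularly spaced configurations. They then show that the finite systems lie in
these classes with high probability, uniformly in $N$. At the soft edge this
requires a uniform estimate of the GUE density on the whole line, which they
derive from higher-order Plancherel--Rotach expansions.

The purpose of this paper is to prove the same theorems without these steps.
We attach to a finite system its Stieltjes transform $F$, a holomorphic function
on $\C_+=\{\Im z>0\}$, and argue as follows.
\begin{enumerate}
\item The law of the future is continuous in $F$, whatever the spacing of the
particles (Proposition \ref{cont}).
\item If $F_N\to F$ and the configurations converge to $\xi$, then $F$ differs
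from the Stieltjes transform $F_\xi$ of $\xi$ by an affine function.
\item Both $F$ and $F_\xi$ approach the same explicit function at $i\infty$, so
the affine function is zero. For $F$ this is read off from a quadratic equation
(Lemma \ref{key}).
\end{enumerate}
Apart from textbook facts we use two results on finite systems, both of which
are also starting points of \cite{KT}: the classical scaling limits
\eqref{scaling} and the formula \eqref{finiteK} for the correlation kernel. The
existence of the infinite-particle transition laws is proved along the way.

\medskip
\noindent{\bf Remark 1.}\quad
The plan of passing the finite Markov identity to the limit in a stronger topology
is that of \cite{KT}. For the Dyson model, Proposition \ref{cont} is covered by a
recent theorem of Assiotis and Li \cite[Theorem A(i)]{AL26}, who obtain bounds of
the type \eqref{growth} from canonical products. We get these bounds from an
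inequality for $F$ that serves the Bessel case as well. The Markov property is
proved in \cite{AL26} for certain deterministic initial configurations, by
means of density bounds and uniform tail estimates. The description of scaling
limits by Herglotz--Pick functions and their behaviour at $i\infty$, including
formula \eqref{parts}, comes from Aizenman and Warzel \cite{AW15}. Huang and Zhang
\cite{HZ24} use such functions for the dynamics at the soft edge. Combining a
loop equation with a variance bound is a standard route to semicircle laws; see
\cite{PS11}, and \cite{BMP22,BH26} for loop equations on the microscopic scale.
Our contribution is to show that elementary forms of these tools suffice for all
three theorems of \cite{KT}. The strong Markov property, which Osada and Tanemura
\cite{OT16} later established using results of \cite{KT}, is not treated here.

\medskip
Section 2 defines the transition laws and states the theorem. Section 3 collects
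what we need about the equilibrium processes. The theorem is proved in Section 4,
and Proposition \ref{cont} in Section 5.

\section{Preliminaries and Main Results}

We treat the three cases together, with the following parameters. Here
$\widehat\rho(x)=\pi^{-1}\sqrt{-x}\,\1(x<0)$, and $\sqrt z$ is the principal branch.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccccc}
case & space & dynamics & $q$ & $\overline\rho$ & $d(L)$ & $m(z)$ & range of $\kappa$\\ \hline
sine & $\mM$ & \eqref{dyson} & $2$ & $1$ & $0$ & $i\pi$ & $(1/2,1)$\\
Airy & $\mM$ & \eqref{dyson} & $2$ & $\widehat\rho$ & $-2\sqrt L/\pi$ & $\sqrt z$ & $(1/2,2/3)$\\
Bessel & $\mM^+$ & \eqref{besq} & $1$ & $0$ & $0$ & $0$ & $(1,2)$
\end{tabular}
\end{center}
In each case direct integration gives
\begin{equation}\label{m}
d(L)=\mathrm{p.v.}\!\int_{-L}^L\frac{\overline\rho(x)\,dx}{x},\qquad
m(z)=\lim_{L\to\infty}\Big\{\int_{-L}^L\frac{\overline\rho(x)\,dx}{x-z}-d(L)\Big\},
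\quad z\in\C_+ .
\end{equation}
We write $\bP$ and $\bE$ for the law and the expectation of the process with the
corresponding kernel \eqref{kernels}. Its one-time distribution is denoted by
$\mu$, and the density of particles under $\mu$ by $\rho$. Laws of processes are
identified with their finite-dimensional distributions.

\subsection{Non-equilibrium dynamics}

A \emph{finite datum} is a pair $(\eta,d)$ of a finite configuration
$\eta=\sum_j\delta_{x_j}$ and a real number $d$. In the Bessel case we require
$\eta\in\mM^+$ and $d=0$. Let $X$ solve \eqref{dyson} or \eqref{besq} with initial
points $x_j$. We denote by $\P^{\eta,d}$ the law of $\sum_j\delta_{X_j(t)+td}$ in
the sine and Bessel cases, and of $\sum_j\delta_{X_j(t)+td+t^2/4}$ in the Airy
case. The \emph{Stieltjes transform} of the datum is
\[
F_{\eta,d}(z)=\sum_j\frac1{x_j-z}-d,\qquad z\in\C_+ .
\]

\begin{prop}\label{cont}
Let $(\eta_n,d_n)$ be finite data such that $F_{\eta_n,d_n}\to F$ locally
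uniformly on $\C_+$, and suppose that $F(iR)=o(R^{q-1})$ as $R\to\infty$. Then the
finite-dimensional distributions of $\P^{\eta_n,d_n}$ at positive times converge
weakly, and their limits depend only on $F$.
\end{prop}

Put $I_k=[\mathrm{sgn}(k)|k|^\kappa,\ \mathrm{sgn}(k+1)|k+1|^\kappa]$ for $k\in\Z$.
Let $\mY$ be the set of configurations $\xi$, in the space given in the table,
that satisfy
\begin{description}
\item[(C.I)] the limit
$\displaystyle M(\xi)=\lim_{L\to\infty}\Big\{\int_{0<|x|\le L}\frac{\xi(dx)}x-d(L)\Big\}$
exists and is finite;
\item[(C.II)] $\sup_k\xi(I_k)<\infty$ for some $\kappa$ in the range given in the table.
\end{description}
Since $\kappa q>1$, (C.II) implies $\int(1+|x|)^{-q}\xi(dx)<\infty$. In particular
(C.I) is redundant in the Bessel case. Thus $\mY$ is the space called $\mY$,
$\mY^{\mathcal A}$ or $\mY^+$ in \cite{KT}.

Let $\xi\in\mY$ and let $\xi_L$ be its restriction to $[-L,L]$. By (C.I) and
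(C.II), $F_{\xi_L,d(L)}$ converges locally uniformly on $\C_+$ to
\begin{equation}\label{Fxi}
F_\xi(z)=M(\xi)+\int\Big(\frac1{x-z}-\frac{\1(x\ne0)}x\Big)\xi(dx).
\end{equation}
In the Bessel case this equals $\int(x-z)^{-1}\xi(dx)$. Dominated convergence
gives $F_\xi(iR)=o(R^{q-1})$ in all cases. By Proposition \ref{cont} we may
therefore define the process started from $\xi$ by
\begin{equation}\label{Pxi}
\P^\xi=\lim_{L\to\infty}\P^{\xi_L,d(L)},\qquad \Xi(0)=\xi .
\end{equation}
As a pointwise limit of measurable maps, $\xi\mapsto\P^\xi$ is measurable.

In the sine and Bessel cases \eqref{Pxi} is the definition used in \cite{KT}.
In the Airy case \cite{KT} uses other approximations $(\xi^N,d^N)$, and we check
that they have the same limit. There $d^N=\int\widehat\rho^{\,N}(x)\,dx/x$ for
integrable functions $0\le\widehat\rho^{\,N}\nearrow\widehat\rho$, and
$\xi^N\to\xi$ vaguely with $\sup_{N,k}\xi^N(I_k)<\infty$. It is also assumed that
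the second term on the right of
\begin{align*}
F_{\xi^N,d^N}(z)={}&\Big\{\int_{|x|\le L}\frac{\xi^N(dx)}{x-z}
-\int_{-L}^0\frac{\widehat\rho^{\,N}(x)\,dx}x\Big\}\\
&+\int_{|x|>L}\frac{\xi^N(dx)-\widehat\rho^{\,N}(x)\,dx}x
+\int_{|x|>L}\frac{z\,\xi^N(dx)}{x(x-z)}
\end{align*}
tends to zero as $L\to\infty$, uniformly in $N$. So does the third, because
$\kappa>1/2$. If $\xi(\{\pm L\})=0$, the first term tends to $F_{\xi_L,d(L)}(z)$
as $N\to\infty$. Hence $F_{\xi^N,d^N}\to F_\xi$ locally uniformly, and
$\P^{\xi^N,d^N}\to\P^\xi$ by Proposition \ref{cont}.

\subsection{Main results}

For $\xi\in\mY$ and bounded measurable $f$, put $T_tf(\xi)=\E^\xi[f(\Xi(t))]$.
The three cases of the next statement are Theorems 2.6, 2.7 and 2.8 of \cite{KT}.

\begin{thm}\label{main}
In the sine case, the Airy case, and the Bessel case with any $\nu>-1$, the
following hold.
\begin{enumerate}
\item[\rm(i)] $\mu(\mY)=1$, and $T_t$ extends to a contraction on $L^2(\mu)$.
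\item[\rm(ii)] The laws $\int\mu(d\xi)\,\P^\xi$ and $\bP$ have the same
finite-dimensional distributions. In particular, for $t\ge0$,
\[
\bE[f_0(\Xi(0))f_1(\Xi(t))]=\langle f_0,T_tf_1\rangle_\mu,\qquad f_0,f_1\in L^2(\mu).
\]
\item[\rm(iii)] The reversible process $(\Xi(t),\bP)$ is Markovian. Given
$\{\Xi(s):0\le s\le r\}$, the process $\Xi(r+\cdot)$ has law $\P^{\Xi(r)}$.
\end{enumerate}
\end{thm}

\section{Correlation functions}

\subsection{Estimates for determinantal point processes}

The kernel of $\mu$ is that of a locally trace class orthogonal projection. Let
$I$ be a bounded interval, let $\lambda_j\in[0,1]$ be the eigenvalues of the
kernel restricted to $I$, and put $\rho(I)=\int_I\rho(x)\,dx=\sum_j\lambda_j$.
The Fredholm determinant formula \cite{Sos00} gives
\begin{equation}\label{mgf}
\int e^{\theta\xi(I)}\mu(d\xi)=\prod_j\{1+(e^\theta-1)\lambda_j\}
\le\exp\{(e^\theta-1)\rho(I)\},\qquad\theta\in\R .
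\end{equation}
We also have, in all three cases,
\begin{equation}\label{density}
\rho(x)-\overline\rho(x)=O(|x|^{-1/2}),\qquad |x|\to\infty .
\end{equation}
In the sine case $\rho=1$. In the Bessel case
$\rho(x)=x^{-1}\int_0^xJ_\nu(2\sqrt u)^2du$ for $x>0$, and
$J_\nu(u)=O(u^{-1/2})$ at infinity. In the Airy case
$\rho(x)=\Ai'(x)^2-x\Ai(x)^2$ decays exponentially at $+\infty$. At $-\infty$ we
use the leading asymptotics \cite[\S9.7]{DLMF}
\[
\Ai(-x)=\frac{\cos\phi+O(x^{-3/2})}{\sqrt\pi\,x^{1/4}},\qquad
\Ai'(-x)=\frac{\sin\phi+O(x^{-3/2})}{\sqrt\pi\,x^{-1/4}},\qquad
\phi=\tfrac23x^{3/2}-\tfrac\pi4 ,
\]
which give $\rho(-x)=\sqrt x/\pi+O(1/x)$.

\begin{lem}\label{as}
For $\mu$-almost every $\xi$ we have $\xi\in\mY$ and $F_\xi(iR)-m(iR)\to0$ as
$R\to\infty$.
\end{lem}

\begin{proof}
Fix $\kappa$ in its range. By \eqref{density}, $\rho(I_k)=O(|k|^{-\delta})$, where
$\delta>0$ is $1-\kappa$, $1-3\kappa/2$ or $1-\kappa/2$ in the three cases. If
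$0<\rho(I_k)\le1$, then \eqref{mgf} with $e^\theta=1/\rho(I_k)$ and Markov's
inequality give $\mu(\xi(I_k)\ge l)\le e\,\rho(I_k)^l$. This is summable in $k$
when $l\delta>1$, so (C.II) follows from the Borel--Cantelli lemma.

Next let $I$ be $(0,n]$ or $(-n,0]$, so that $\rho(I)\le Cn^{3/2}$. Take
$\theta=\pm n^{-3/4}$ in \eqref{mgf}. Since $e^\theta-1-\theta\le\theta^2$ for
$|\theta|\le1$, we get
\[
\mu\big(|\xi(I)-\rho(I)|>n^{4/5}\big)\le2\exp(C-n^{1/20}).
\]
Let $\Delta$ be the right-continuous function with $\Delta(0)=0$ and
$d\Delta=\xi(dx)-\overline\rho(x)\,dx$. The Borel--Cantelli lemma and
\eqref{density} show that almost surely $\Delta(x)=O(|x|^{4/5})$ along the
integers. The bound extends to real $x$, because $\xi\ge0$ and
$\overline\rho(x)=O(|x|^{1/2})$. Integrating by parts and using \eqref{m}, we
obtain (C.I) and
\begin{equation}\label{parts}
F_\xi(z)-m(z)=\int_\R\frac{\Delta(x)}{(x-z)^2}\,dx .
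\end{equation}
At $z=iR$ the right side tends to zero by dominated convergence.
\end{proof}

\subsection{Equilibrium dynamics}

Start \eqref{dyson} or \eqref{besq} with all $N$ particles at the origin. At time
$\tau>0$ their positions form the Gaussian or the Laguerre unitary ensemble, with
density proportional to
\begin{equation}\label{ensemble}
\prod_{j<k}(x_j-x_k)^2\prod_jW(x_j),\qquad
W(x)=\begin{cases}e^{-x^2/2\tau}&(q=2),\\ x^\nu e^{-x/2\tau}\,\1(x>0)&(q=1).\end{cases}
\end{equation}
This ensemble is determinantal with a kernel
$\sum_{k<N}\varphi_k(x)\varphi_k(y)$, where the $\varphi_k$ are real and
orthonormal. Hence, for bounded complex $f$ and $G=\sum_jf(x_j)$,
\begin{equation}\label{var}
\E|G-\E G|^2=\E\sum_j|f(x_j)|^2-\sum_{k,l<N}\Big|\int f\varphi_k\varphi_l\,dx\Big|^2
\le\E\sum_j|f(x_j)|^2 .
\end{equation}

Put $\Xi_N(t)=\sum_j\delta_{X_j(\tau_N+t)-a_N(t)}$ for $t\ge0$, where
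\[
(\tau_N,\ a_N(t))=\begin{cases}
(N/\pi^2,\ 0)&\text{in the sine case},\\
(N^{1/3},\ 2N^{2/3}+N^{1/3}t-t^2/4)&\text{in the Airy case},\\
(N/2,\ 0)&\text{in the Bessel case}.
\end{cases}
\]
The bulk, soft-edge and hard-edge scaling limits
\cite{NF98,FNH99,TW04,KT07} state that\footnote{In \cite[Section 3.2]{KT} the
first and third values of $\tau_N$ are printed as $2N/\pi^2$ and $N$. With the
normalization \eqref{kernels} they have to be halved. Indeed, the semicircle
density at the origin is $\pi^{-1}\sqrt{N/\tau}$, and the Laguerre polynomial
$L_N^\nu(x/N)$ is asymptotically proportional to $x^{-\nu/2}J_\nu(2\sqrt x)$.}
\begin{equation}\label{scaling}
\text{the finite-dimensional distributions of $\Xi_N$ converge weakly to those of $\bP$.}
\end{equation}

Fix $r\ge0$. In the Airy case $a_N(r+t)-a_N(r)=a_N'(r)t-t^2/4$, and
\eqref{dyson} is translation invariant. So in all three cases the Markov property
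of the finite system says that
\begin{equation}\label{finiteM}
\text{given $\{\Xi_N(s):s\le r\}$, the process $\Xi_N(r+\cdot)$ has law
$\P^{\Xi_N(r),\,-a_N'(r)}$.}
\end{equation}
We denote the Stieltjes transform of this random datum by $F_N$:
\[
F_N(z)=\sum_{j=1}^N\frac1{X_j(\tau_N+r)-a_N(r)-z}+a_N'(r).
\]

\section{Proofs of Results}

\subsection{Proof of Theorem \ref{main}}

The only estimate we need on the finite ensembles is the following one. It is
proved in Section \ref{sec:key}.

\begin{lem}\label{key}
For $R\ge1$ we have
$\displaystyle\limsup_{N\to\infty}\E|F_N(iR)-m(iR)|^2\le6R^{-1/2}$.
\end{lem}

Let $0\le s_1<\dots<s_k=r$ and $0<t_1<\dots<t_l$, and let $f$ and $g$ be bounded
continuous functions on $\mM^k$ and $\mM^l$. We abbreviate
$\Xi(\mathbf s)=(\Xi(s_1),\dots,\Xi(s_k))$, and similarly for other tuples of
times. We shall prove
\begin{equation}\label{goal}
\bE\big[f(\Xi(\mathbf s))\,g(\Xi(r+\mathbf t))\big]
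=\bE\Big[f(\Xi(\mathbf s))\,\E^{\Xi(r)}\big[g(\Xi(\mathbf t))\big]\Big].
\end{equation}
The right side makes sense because $\mu(\mY)=1$ by Lemma \ref{as}.

\medskip
\noindent\emph{Step 1: compactness.}
Let $\mathcal H$ be the Polish space of holomorphic functions on $\C_+$ with
locally uniform convergence. By Montel's theorem the sets
$\{F\in\mathcal H:\Im F\ge0,\ |F(i)|\le A\}$ are compact. So Lemma \ref{key} with
$R=1$ shows that $(F_N)$ is tight in $\mathcal H$. By \eqref{scaling} and
Skorokhod's representation theorem we may pass to a subsequence and assume that
\[
(\Xi_N(\mathbf s),F_N)\longrightarrow(\Xi(\mathbf s),F)
\quad\text{almost surely in }\mM^k\times\mathcal H ,
\]
where $\Xi(\mathbf s)$ is distributed as under $\bP$. Put $\xi_N=\Xi_N(r)$ and
$\xi=\Xi(r)$.

\medskip
\noindent\emph{Step 2: $F=F_\xi$ almost surely.}
The masses $\int(1+x^2)^{-1}\xi_N(dx)=\Im F_N(i)$ are bounded in $N$, and
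$(1+x^2)(x-z)^{-3}$ vanishes as $|x|\to\infty$. Vague convergence and \eqref{Fxi}
therefore give
\[
F''(z)=\lim_N\int\frac{2\,\xi_N(dx)}{(x-z)^3}=\int\frac{2\,\xi(dx)}{(x-z)^3}=F_\xi''(z).
\]
Thus $F(z)-F_\xi(z)=\alpha+\beta z$ with random constants $\alpha,\beta$. By
Fatou's lemma and Lemma \ref{key}, $\E|F(iR)-m(iR)|^2\le6R^{-1/2}$. By Lemma
\ref{as}, $F_\xi(iR)-m(iR)\to0$ almost surely. Hence $\alpha+i\beta R\to0$ in
probability as $R\to\infty$, which forces $\alpha=\beta=0$.

\medskip
\noindent\emph{Step 3: passage to the limit.}
By \eqref{finiteM}, the expectation of
$f(\Xi_N(\mathbf s))\,g(\Xi_N(r+\mathbf t))$ in the finite system equals
\[
\E\Big[f(\Xi_N(\mathbf s))\,\E^{\xi_N,\,-a_N'(r)}\big[g(\Xi(\mathbf t))\big]\Big].
\]
The former tends to the left side of \eqref{goal} by \eqref{scaling}. In the
latter, the inner expectation tends almost surely to $\E^\xi[g(\Xi(\mathbf t))]$,
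by Step 2, Proposition \ref{cont} and \eqref{Pxi}. Bounded convergence gives
\eqref{goal}.

\medskip
By a monotone class argument \eqref{goal} holds for all bounded measurable $f$
and $g$. This is (iii). The case $r=0$ is the equality of distributions in (ii).
It shows that $\mu$ is invariant for $T_t$, so Jensen's inequality gives
$\int|T_tf|^2d\mu\le\int T_t|f|^2d\mu=\int|f|^2d\mu$. With Lemma \ref{as} this
proves (i). The inner product formula in (ii) then extends from bounded functions
to $L^2(\mu)$ by density. \qed

\subsection{Proof of Lemma \ref{key}}\label{sec:key}

The points $x_j=X_j(\tau)$, $\tau=\tau_N+r$, have the density \eqref{ensemble}.
Multiply it by $f(x_j)$, differentiate in $x_j$, integrate, and sum over $j$.
This gives the loop equation
\begin{equation}\label{loop}
\E\Big[\sum_{j,k}\frac{f(x_j)-f(x_k)}{x_j-x_k}
+\sum_jf(x_j)\frac{W'(x_j)}{W(x_j)}\Big]=0,
\end{equation}
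where the terms with $j=k$ are read as $f'(x_j)$. For the two functions $f$ used
below, $fW$ vanishes at the ends of the domain and there are no boundary terms.

\medskip
\noindent\emph{The sine and Airy cases.}
Put $z=iR$, $\zeta=a_N(r)+z$, $f(x)=(x-\zeta)^{-1}$ and $G=\sum_jf(x_j)$, so that
$F_N(z)=G+a_N'(r)$. Then \eqref{loop} reads
\[
\tau\,\E[G^2]+\zeta\,\E G+N=0 .
\]
The polynomial $\tau\gamma^2+\zeta\gamma+N$ has no real root, and the product of
its roots is positive. So it has one root $\gamma_+$ in the upper half-plane and
one root $\gamma_-$ in the lower half-plane, and
\[
(\E G-\gamma_+)(\E G-\gamma_-)=-\E[(G-\E G)^2].
\]
Since $|f|^2=\Im f/R$ on $\R$, the variance bound \eqref{var} gives
\[
\E|G-\E G|^2\le\frac{\Im\E G}R\le\frac{|\E G-\gamma_-|}R .
\]
The last two displays show that $|\E G-\gamma_+|\le1/R$, and consequently
\begin{equation}\label{local}
\E|G-\gamma_+|^2\le\frac{\Im\E G}R+\frac1{R^2}\le\frac{\Im\gamma_+}R+\frac2{R^2}.
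\end{equation}

It remains to let $N\to\infty$ in the roots
$(-\zeta\pm\sqrt{\zeta^2-4N\tau})/2\tau$. In the sine case $\zeta=z$ and
$N/\tau\to\pi^2$, so they tend to $\pm i\pi$. In the Airy case
\[
a_N(r)-2\tau a_N'(r)=3r^2/4,\qquad \zeta^2-4N\tau=4N^{2/3}z+O(N^{1/3}),
\]
so the roots shifted by $a_N'(r)$ tend to $\pm\sqrt z$. In both cases
$\gamma_++a_N'(r)\to m(z)$. By \eqref{local}, the upper limit in the lemma is at
most $\Im m(iR)/R+2/R^2\le6R^{-1/2}$.

\medskip
\noindent\emph{The Bessel case.}
Put $f(x)=x/(x+R)$ and $S=\sum_j(x_j+R)^{-1}$. Then \eqref{loop} reads
\[
R\,\E[S^2]+\nu\,\E S=\frac1{2\tau}\E\sum_jf(x_j)\le\frac N{2\tau}\le1 .
\]
As $\nu>-1$, we get $R\,\E[S^2]\le1+\E S\le\frac32+\frac12\E[S^2]$. Hence
$\E[S^2]\le3/R$. Finally $|F_N(iR)|\le\sqrt2\,S$ and $m=0$. \qed

\section{Proof of Proposition \ref{cont}}

The deterministic shift $t^2/4$ of the Airy case does not affect convergence, and
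we omit it.

\subsection{The correlation kernel}

For $t\ne0$ put
\[
p(t,x|z)=\begin{cases}
(2\pi|t|)^{-1/2}e^{-(x-z)^2/2t}&(q=2),\\[1mm]
\displaystyle\frac{|x|^\nu e^{-(x+z)/2t}}{(2|t|)^{\nu+1}}
\sum_{k\ge0}\frac{(xz/4t^2)^k}{k!\,\Gamma(k+\nu+1)}&(q=1).
\end{cases}
\]
Let $\Sigma=i\R$ and $\omega(x)=1$ if $q=2$. Let $\Sigma=(-\infty,0)$ and
$\omega(x)=|x|^\nu$ if $q=1$. For a finite datum $(\eta,d)$, let $\Phi(z)$ be the
multiple of $e^{zd}\prod_j(z-x_j)$ with $\Phi(i)=1$. Thus
$\Phi'/\Phi=-F_{\eta,d}$. At positive times $\P^{\eta,d}$ is determinantal with
the kernel
\begin{equation}\label{finiteK}
\begin{aligned}
\K(s,x;t,y)={}&\frac1{2\pi i}\int_\Sigma|dw|\oint dz\;
p(s,x|z)\,\frac{\Phi(w)}{(w-z)\Phi(z)}\,p(-t,w|y)\\
&-\1(s>t)\,p(s-t,x|y),
\end{aligned}
\end{equation}
where the contour goes once counterclockwise around the $x_j$ and does not
enclose $w$. For $d=0$ this is \cite[Proposition 2.1]{KT10} and
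\cite[Theorem 2.1]{KT11}. For $d\ne0$, replace $x,y$ by $x-sd,\,y-td$ in the kernel
for $d=0$. The result is \eqref{finiteK} times
$e^{xd-sd^2/2}/e^{yd-td^2/2}$, and this factor cancels in determinants.

Since $p(s,x|z)/(w-z)$ is holomorphic inside the contour, we may replace the
fraction in \eqref{finiteK} by
\[
Q(z,w)=\frac{\Phi(w)-\Phi(z)}{(w-z)\Phi(z)} ,
\]
whose only poles in $z$ are at the $x_j$. Put
\[
D=\{|\Im z|<1+\tfrac12|\Re z|\}\quad(q=2),\qquad
D=\{|\Im z|<1+\tfrac12\Re z\}\quad(q=1).
\]
Fix $s,t>0$ and let $x,y$ range over a bounded set. The series in $p$ is
$O(e^{C\sqrt{|xz|}})$, so in both cases there are $c,C>0$ with
\begin{equation}\label{decay}
|p(s,x|z)|\le C\omega(x)e^{-c|z|^q}\quad(z\in\overline D),\qquad
|p(-t,w|y)|\le C\omega(w)e^{-c|w|^q}\quad(w\in\Sigma).
\end{equation}
As $z\to\infty$, $Q$ grows at most exponentially if $q=2$ and is bounded if $q=1$.
We may therefore open the contour to $\partial D$, which does not depend on the
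datum:
\begin{equation}\label{K}
\begin{aligned}
\K(s,x;t,y)={}&\frac1{2\pi i}\int_\Sigma|dw|\int_{\partial D}dz\;
p(s,x|z)\,Q(z,w)\,p(-t,w|y)\\
&-\1(s>t)\,p(s-t,x|y).
\end{aligned}
\end{equation}

\subsection{Convergence of the kernels}

Let $F_n,\Phi_n,Q_n,\K_n$ be associated with $(\eta_n,d_n)$, and let
$\Omega=\{z:|z|\ge1,\ \Im z\ge|z|/3\}$. We claim that
\begin{equation}\label{harnack}
|F_n(z)|\le15\,(|z|/R)^{q-1}\,|F_n(iR)|,\qquad z\in\Omega,\quad |z|\ge R>0 .
\end{equation}
Indeed, for real $x$ we have $|x-iR|\le|x-z|+2|z|\le7|x-z|$. If $q=2$, this gives
\[
|F_n(z)-F_n(iR)|\le14|z|\sum_j\frac1{|x_j-iR|^2}=\frac{14|z|}R\Im F_n(iR).
\]
If $q=1$, then $x_j\ge0$ and $d_n=0$, so
\[
|F_n(z)|\le7\sum_j\frac{x_j+R}{x_j^2+R^2}=7\{\Re F_n(iR)+\Im F_n(iR)\}.
\]
In either case \eqref{harnack} follows.

Given $\varepsilon>0$, choose $R\ge1$ with $15|F(iR)|<\varepsilon R^{q-1}$. For
large $n$, \eqref{harnack} gives $|F_n(z)|\le\varepsilon|z|^{q-1}$ on
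$\Omega\cap\{|z|\ge R\}$. On the compact set $\Omega\cap\{|z|\le R\}$ the $F_n$ are
uniformly bounded. Integrate $\Phi_n'/\Phi_n=-F_n$ from $i$ along the unit circle
and then along a ray. For large $n$ we obtain
\begin{equation}\label{growth}
\big|\log|\Phi_n(z)|\big|\le C_\varepsilon+\varepsilon|z|^q,\qquad z\in\Omega .
\end{equation}
The modulus $|\Phi_n(u+iv)|$ is even in $v$ and nondecreasing in $|v|$. So for
every $z\in\C$ it satisfies $|\Phi_n(z)|\le|\Phi_n(z')|$, where
$z'=\Re z+i(1+|z|)$ lies in $\Omega$ and $|z'|\le1+2|z|$. Since $\varepsilon$ is
arbitrary, for each $\varepsilon>0$ and all large $n$,
\begin{equation}\label{upper}
|\Phi_n(z)|\le C_\varepsilon e^{\varepsilon|z|^q},\qquad z\in\C .
\end{equation}

On $\C_+$ the functions $\Phi_n(z)$ converge to $\exp(-\int_i^zF)$. By
\eqref{upper} and Vitali's theorem they converge locally uniformly on $\C$ to an
entire function $\Phi$, which is determined by $F$. By Hurwitz's theorem the
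zeros of $\Phi$ are real, and nonnegative if $q=1$. In particular none lies on
$\partial D$. Outside a compact set, $\partial D$ is contained in the union of
$\Omega$ and its mirror image. Hence \eqref{growth} gives
$|\Phi_n(z)|^{-1}\le C_\varepsilon e^{\varepsilon|z|^q}$ on $\partial D$ for large
$n$. By Cauchy's estimate, $|\Phi_n(w)-\Phi_n(z)|/|w-z|$ is at most the maximum of
$|\Phi_n|$ on the disc of radius $|z|+|w|+1$ about the origin. Therefore, for each
$\varepsilon>0$ and all large $n$,
\[
|Q_n(z,w)|\le C_\varepsilon e^{\varepsilon(|z|^q+|w|^q)},\qquad
z\in\partial D,\quad w\in\Sigma .
\]

Let $Q$ and $\K$ now be formed from the limit $\Phi$. Then $Q_n\to Q$ pointwise.
Take $\varepsilon<c$ and apply dominated convergence in \eqref{K}, using
\eqref{decay}. For fixed $s,t>0$, we find that $\K_n(s,x;t,y)/\omega(x)$ converges
to $\K(s,x;t,y)/\omega(x)$, uniformly and boundedly for $x,y$ in bounded sets.

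The weight $\omega$ is locally integrable. So, for finitely many positive times
and compactly supported test functions, Hadamard's inequality bounds the $l$-th
term of the Fredholm series of $\K_n$ by $C^ll^{l/2}/l!$, uniformly in large $n$.
Hence the joint Laplace functionals converge to the Fredholm series of $\K$. The
expected numbers of particles in compact sets are bounded, so the
finite-dimensional distributions are tight. They therefore converge, and the
limits depend only on $\K$, that is, only on $F$. \qed

\end{document}
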